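\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=30mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Irr}{Irr}
\newcommand{\van}{\mathscr{V}}
\newcommand{\Sym}{\mathbf{S}}
\newcommand{\Alt}{\mathbf{A}}
\newcommand{\Center}{\mathbf{Z}}
\newcommand{\Cent}{\mathbf{C}}
\newcommand{\la}{\lambda}

\begin{document}

\title[Covering vanishing elements]{Covering vanishing elements by zeros of irreducible characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many irreducible characters of a finite group are needed for their zeros to cover all vanishing elements. We show that no absolute constant suffices: the symmetric and alternating groups of degree $n$ need at least $(4+o(1))n^{1/4}/\log n$ characters, and the exponent $1/4$ is best possible. For all other non-abelian simple groups, a bounded number of characters is enough.
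\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For an irreducible complex character $\chi$ of a finite group $G$, write $\van(\chi)$ for the set of $g\in G$ with $\chi(g)=0$. The union $\van(G)$ of these sets consists of the \emph{vanishing elements} of $G$. By a theorem of Burnside, it is empty only when $G$ is abelian. We refer to \cite{DPS,INW} for background. Morotti and Tong-Viet \cite{MT} studied the size of $\van(G)$, and proved that it contains almost all of $G$ when $G$ is a symmetric group of large degree.

Our subject is the number of characters that it takes to produce $\van(G)$. Let $z(G)$ be the least $k$ for which there are $\chi_1,\dots,\chi_k\in\Irr(G)$ with
\[\van(G)=\van(\chi_1)\cup\dots\cup\van(\chi_k).\]
Thus $z(G)=1$ for an extra-special group, and $z(\Alt_5)=3$. Direct products give nothing larger, as $z(A\times B)=\max\{z(A),z(B)\}$. Is $z(G)$ bounded by an absolute constant, at least for symmetric groups or for simple groups?

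With rows and columns exchanged, the answer for simple groups is positive. Lewis, Morotti, Pacifici, Sanus and Tong-Viet \cite{LMPST} showed that a non-abelian simple group has three classes such that every non-linear irreducible character vanishes on one of them. On the question itself, Lee \cite{Lee} proved that, under certain conditions on $n$, the zeros of three irreducible characters cannot cover $\Sym_n-\{1\}$. As far as we know, this is the best previous result, and it has remained open whether some larger constant works. Our first theorem shows that none does. Here $\pi(x)$ is the number of primes up to $x$.

\begin{thm}\label{th:lower}
Let $G$ be $\Sym_n$ or $\Alt_n$, with $n\ge 48^4$. Then
\[z(G)\ge \pi(2n^{1/4})-\pi(n^{1/4})=(4+o(1))\,\frac{n^{1/4}}{\log n}.\]
\end{thm}

A character is a multiple of the regular character exactly when it vanishes off the identity. So we obtain the following.

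\begin{cor}
The function $z$ is unbounded on finite simple groups. A product of irreducible characters of $\Sym_n$ which is a multiple of the regular character has at least $(4+o(1))n^{1/4}/\log n$ factors.
\end{cor}

The obstruction is explicit. For a prime $p\le n$, let $p^e$ be the largest power of $p$ not exceeding $n$, and let $g_p\in\Sym_n$ be a product of $p^{e-1}$ disjoint $p$-cycles.

\begin{thm}\label{th:pair}
Let $p,q\le n$ be distinct primes, and let $p^e$ and $q^f$ be their largest powers not exceeding $n$. If
\[p^e+q^f+\frac{(p^2-1)(q^2-1)}{24}\le n,\]
then no irreducible character of $\Sym_n$ vanishes on both $g_p$ and $g_q$.
\end{thm}

The proof starts from the key idea of \cite{MT}. There, the first row of a $p$-core is lengthened to obtain a character which vanishes on all permutations with too many $p$-cycles. We use the same character to prove a converse: \emph{every} zero in the column of $g_p$ is due to a large $p$-core. It then remains to see that a partition cannot have a large $p$-core and a large $q$-core at once.

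In the next two theorems we show that the exponent in Theorem \ref{th:lower} cannot be improved. All implied constants in this paper are absolute.

\begin{thm}\label{th:upper}
For $n\ge2$, there is a set of $O(n^{1/4}/\sqrt{\log n})$ irreducible characters of $\Sym_n$ whose zeros include every $g\in \Sym_n$ with $g^6\ne1$. For infinitely many $n$, the set can be chosen so that its zeros include every $g\neq1$. Consequently
\[\liminf_{n\to\infty}\frac{\log z(\Sym_n)}{\log n}=\liminf_{n\to\infty}\frac{\log z(\Alt_n)}{\log n}=\frac14.\]
\end{thm}

\begin{thm}\label{th:packing}
Let $\alpha(n)$ be the largest size of a set of elements $g\in\Sym_n$ with $g^6\neq1$, no two of which are zeros of the same irreducible character. Then $\alpha(n)\asymp n^{1/4}/\log n$ for large $n$.
\end{thm}

In the language of Hung, Moret\'o and Morotti \cite{HMM}, $\alpha(n)$ is the independence number of the graph $\Delta_v(\Sym_n)$ on vanishing classes, after removing the classes of elements of order dividing $6$.

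We do not determine the exact order of $z(\Sym_n)$. A factor $\sqrt{\log n}$ separates Theorems \ref{th:lower} and \ref{th:upper}. Also, it is not known in general which elements of order dividing $6$ are vanishing. Defant, Hariharan, Lau and Ono \cite{DHLO}, refining \cite{MT}, show that two lengthened cores account for all but $O(n^{3/4})$ of their classes. So for arbitrary $n$ we only obtain the upper bound $z(\Sym_n)=O(n^{3/4})$.

Finally, by the classification of finite simple groups, the alternating groups are the only simple groups that behave in this way.

\begin{thm}\label{th:simple}
There is a constant $C$ such that $z(S)\le C$ for every finite non-abelian simple group $S$ which is not an alternating group.
\end{thm}

Section \ref{sec:prelim} contains the facts on partitions that we need. The lower bounds are obtained in Section \ref{sec:lower}, the upper bounds for symmetric groups in Section \ref{sec:upper}, and Theorem \ref{th:simple} in Section \ref{sec:simple}.

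Our general references are \cite{Isaacs} for characters and \cite{JK} for symmetric groups. Intervals such as $[a,b)$ are sets of integers.

\section{Preliminaries}\label{sec:prelim}

We describe partitions by $\beta$-sets, as in \cite[Section 2.7]{JK}. A finite set $X$ of non-negative integers determines a partition, whose hooks correspond to the pairs $(x,y)$ with $x\in X$, $y\notin X$ and $0\le y<x$. The length of such a hook is $x-y$. The size of the partition is the number of these pairs, namely
\[N(X)=\sum_{x\in X}x-\binom{|X|}{2}.\]
The partition is a $t$-core if and only if $x-t\in X$ whenever $x\in X$ and $x\ge t$. In that case none of its hook lengths is divisible by $t$. For any partition $\la$, we write $\kappa_t(\la)$ for its $t$-core and $w_t(\la)=(|\la|-|\kappa_t(\la)|)/t$ for its $t$-weight.

The first two parts of the next lemma follow from the Murnaghan--Nakayama rule \cite[2.4.7]{JK}. The third is a theorem of Granville and Ono \cite[Theorem 1]{GO}.

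\begin{lem}\label{lem:cores}
Let $\la$ be a partition of $n$ and let $g\in\Sym_n$.
\begin{enumerate}[$(i)$]
\item If $g$ has more than $w_t(\la)$ cycles of length $t$, then $\chi^\la(g)=0$.
\item If $\la$ is a $t$-core and $g$ has a cycle of length divisible by $t$, then $\chi^\la(g)=0$.
\item For every $t\ge4$, there is a $t$-core of size $n$.
\end{enumerate}
\end{lem}

We pass to alternating groups by means of the following result. It is contained in the proof of \cite[Lemma 3.1]{MT}; see also \cite[Lemma 3.1]{HMM}.

\begin{lem}\label{lem:alt}
Let $n\geq3$, let $\chi\in\Irr(\Sym_n)$, and let $\theta$ be an irreducible constituent of its restriction to $\Alt_n$. Then $\van(\theta)=\van(\chi)\cap\Alt_n$. In particular, $z(\Alt_n)\le z(\Sym_n)$.
\end{lem}

Olsson and Stanton \cite{OS} showed that, for coprime $s$ and $t$, a partition which is both an $s$-core and a $t$-core has size at most $(s^2-1)(t^2-1)/24$. We need a version for arbitrary partitions. It can be deduced from their theorem and results of Fayers \cite{Fayers} and Olsson \cite{Olsson}. We give a direct proof, based on the well-known expression of the size of a core as a quadratic form (see \cite{GKS}).

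\begin{lem}\label{lem:twocores}
Let $s$ and $t$ be coprime. For every partition $\la$,
\[|\kappa_s(\la)|+|\kappa_t(\la)|\le|\la|+\frac{(s^2-1)(t^2-1)}{24}.\]
\end{lem}

\begin{proof}
Let $X$ be a $\beta$-set for $\la$ and put $m=|X|$. For $d\geq1$ and $0\le r<d$, let $b_d(r)$ be the number of $x\in X$ with $x\equiv r\pmod d$, and set
\[u_d(r)=r+d\,b_d(r)-m-\frac{d-1}{2}.\]
Then $\sum_ru_d(r)=0$. A $\beta$-set for $\kappa_d(\la)$ consists of the numbers $r+di$ with $0\le i<b_d(r)$. Their sum is
\[\frac1{2d}\sum_{r}\Big(\big(u_d(r)+m-\tfrac12\big)^2-\big(r-\tfrac d2\big)^2\Big)
=\frac1{2d}\sum_ru_d(r)^2+\binom m2-\frac{d^2-1}{24}.\]
For $d$ dividing $st$, regard $u_d$ as a $d$-periodic function on $\mathbb Z/st\mathbb Z$. Give the real functions on this set the inner product $\langle u,v\rangle=\frac1{st}\sum_\rho u(\rho)v(\rho)$. We have shown that
\begin{equation}\label{eq:size}
|\kappa_d(\la)|=\tfrac12\langle u_d,u_d\rangle-\frac{d^2-1}{24}.
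\end{equation}

Fix $0\le r<s$. Over the $t$ values $\rho\in[0,st)$ with $\rho\equiv r\pmod s$, the average of $\rho$ is $r+s(t-1)/2$, and the average of $st\,b_{st}(\rho)$ is $s\,b_s(r)$. Hence the average of $u_{st}(\rho)$ is $u_s(r)$. It follows that $\langle u_{st},u_s\rangle=\langle u_s,u_s\rangle$, and similarly $\langle u_{st},u_t\rangle=\langle u_t,u_t\rangle$. As $u_s$ and $u_t$ have mean zero, the Chinese remainder theorem gives $\langle u_s,u_t\rangle=0$. Expanding the square of the norm of $u_{st}-u_s-u_t$, we get
\[\langle u_s,u_s\rangle+\langle u_t,u_t\rangle\le\langle u_{st},u_{st}\rangle.\]
Now apply \eqref{eq:size} with $d=s,t,st$, and use $|\kappa_{st}(\la)|\le|\la|$.
\end{proof}

The last lemma will be used to construct cores of a prescribed size.

\begin{lem}\label{lem:interpolate}
Let $Z$ be a finite set of non-negative integers, and let $Z_i$ consist of its $i$ smallest elements. Let $Y_0,\dots,Y_M$ be finite sets of non-negative integers, all of the same cardinality and disjoint from $Z$, with $N(Y_j)=N(Y_0)+j$. Assume that
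\[N(Y_0\cup Z_{i+1})-N(Y_0\cup Z_i)\le M\qquad(0\le i<|Z|).\]
Then every integer $n$ with $N(Y_0)\le n\le N(Y_0\cup Z)+M$ has the form $N(Y_j\cup Z_i)$.
\end{lem}

\begin{proof}
Take $i\geq0$ maximal with $N(Y_0\cup Z_i)\le n$, and let $j=n-N(Y_0\cup Z_i)$. Then $0\le j\le M$ and $N(Y_j\cup Z_i)=n$.
\end{proof}

\section{Lower bounds for symmetric and alternating groups}\label{sec:lower}

We begin with a partial converse to Lemma \ref{lem:cores}$(i)$. It can also be obtained from the Brauer homomorphism, and may be familiar to experts. For related results on weights and zeros of prime power order, see \cite{GLM}.

\begin{lem}\label{lem:binomial}
Let $p$ be a prime, let $g\in\Sym_n$ have cycle type $(p^a,1^{n-pa})$, and let $\la$ be a partition of $n$ of $p$-weight $w\geq a$. If $p$ does not divide $\binom wa$, then $\chi^\la(g)\neq0$.
\end{lem}

\begin{proof}
Let $(\kappa_1,\kappa_2,\dots)$ be the $p$-core of $\la$. As in \cite{MT}, we lengthen its first row, setting
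\[\mu(j)=(\kappa_1+pj,\kappa_2,\kappa_3,\dots)\qquad(j\ge0).\]
A $\beta$-set for $\mu(j)$ arises from a non-empty $\beta$-set for the core by adding $pj$ to its largest element. So the hook lengths of $\mu(j)$ divisible by $p$ are $p,2p,\dots,jp$, each occurring once. Hence the product $H_j$ of all hook lengths of $\mu(j)$ has the same $p$-part as $p^jj!$. For $j\geq1$, the unique $p$-hook of $\mu(j)$ has leg length $0$, and its removal leaves $\mu(j-1)$.

Put $\mu=\mu(w)$, which is a partition of $n$. By the Murnaghan--Nakayama rule and the hook formula,
\[\chi^{\mu}(g)=\chi^{\mu(w-a)}(1)=\frac{(n-pa)!}{H_{w-a}}.\]
The class $K$ of $g$ has size $n!/(p^aa!\,(n-pa)!)$. Therefore the integer
\[\frac{|K|\chi^{\mu}(g)}{\chi^{\mu}(1)}=\frac{H_w}{p^a\,a!\,H_{w-a}}\]
has the same $p$-part as $\binom wa$, and so is prime to $p$.

Since $\la$ and $\mu$ have the same $p$-core, $\chi^\la$ and $\chi^\mu$ lie in the same $p$-block \cite[6.1.21]{JK}. Their central characters are thus congruent modulo $p$. Hence $|K|\chi^\la(g)/\chi^\la(1)$ is prime to $p$, and in particular non-zero.
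\end{proof}

This determines all zeros in the column of $g_p$.

\begin{cor}\label{cor:gp}
Let $p\le n$ be a prime and let $p^e\le n<p^{e+1}$. For a partition $\la$ of $n$, we have $\chi^\la(g_p)=0$ if and only if $|\kappa_p(\la)|>n-p^e$.
\end{cor}

\begin{proof}
Let $w=w_p(\la)$. The stated inequality means that $w<p^{e-1}$, and then $\chi^\la(g_p)=0$ by Lemma \ref{lem:cores}$(i)$. Otherwise $p^{e-1}\le w\le n/p<p^e$. By Lucas' theorem, $\binom{w}{p^{e-1}}$ is then congruent modulo $p$ to the leading digit of $w$ in base $p$. So $\chi^\la(g_p)\ne0$ by Lemma \ref{lem:binomial}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:pair}}]
Suppose that $\chi^\la(g_p)=\chi^\la(g_q)=0$. By Corollary \ref{cor:gp} and Lemma \ref{lem:twocores},
\[2n-p^e-q^f<|\kappa_p(\la)|+|\kappa_q(\la)|\le n+\frac{(p^2-1)(q^2-1)}{24}.\]
This contradicts the hypothesis.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:lower}}]
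Let $\mathcal P$ be the set of primes $p$ with $n^{1/4}<p\le2n^{1/4}$. For $p\in\mathcal P$ we have $p^3\le 8n^{3/4}\le n<p^4$, so $g_p$ is a product of $p^2$ cycles of length $p$. As $p\ge5$, this element lies in $\Alt_n$. By Lemmas \ref{lem:cores} and \ref{lem:alt}, it is vanishing in both $\Sym_n$ and $\Alt_n$.

If $p,q\in\mathcal P$ are distinct, then
\[p^3+q^3+\frac{(p^2-1)(q^2-1)}{24}\le16n^{3/4}+\frac{2n}{3}\le n,\]
because $n^{1/4}\ge48$. By Theorem \ref{th:pair} and Lemma \ref{lem:alt}, each irreducible character of $G$ vanishes on at most one of the elements $g_p$ with $p\in\mathcal P$. Hence $z(G)\ge|\mathcal P|$. The asymptotic formula follows from the prime number theorem.
\end{proof}

\section{Upper bounds for symmetric groups}\label{sec:upper}

We now construct partitions which are $t$-cores for several values of $t$ at once. Describing such partitions by $\beta$-sets closed under subtraction goes back to Anderson \cite{Anderson}; see \cite{AL} for consecutive values of $t$. The additional point here is that the size must be exactly $n$.

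\begin{lem}\label{lem:interval}
Let $P\ge4$ and $d\ge1$ be integers, and let $m=\lfloor P/4\rfloor$. If $n\le m^4/(300d^2)$, then some partition of $n$ is a $t$-core for all $t$ with $P\le t\le P+d$.
\end{lem}

\begin{proof}
Let $J=\lfloor m/(10d)\rfloor$ and
\[Z=\{jP+y:\ 1\le j\le J,\ jd\le y<2m\}.\]
The sums of the $m$-element subsets of $[2m,4m)$ take $m^2+1$ consecutive values. Adjoining $[0,2m)$ to such subsets, we obtain sets $Y_0,\dots,Y_{m^2}$ with $Y_0=[0,3m)$ and $N(Y_k)=k$.

Let $X=Y_k\cup Z_i$, where $Z_i$ is as in Lemma \ref{lem:interpolate}, and let $P\le t\le P+d$. The elements of $Y_k$ are smaller than $t$. If $x=jP+y\in Z_i$, then $x-t=(j-1)P+y'$ with $(j-1)d\le y'<2m$. This number lies in $[0,2m)$ if $j=1$, and is a smaller element of $Z$ if $j>1$. In both cases it lies in $X$. So $X$ is a $\beta$-set of a $t$-core.

Let $x=jP+y$ be the element of $Z_{i+1}-Z_i$. Adjoining it to $Y_0\cup Z_i$ increases $N$ by $x-|Y_0\cup Z_i|$, which is the number of non-negative integers below $x$ missing from $Y_0\cup Z_i$. This is at most
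\[JP\le\frac{m(4m+3)}{10}\le m^2.\]
It is at least $jm$, since the integers in $[hP+3m,hP+4m)$ are missing for $0\le h<j$. Each $j$ contributes at least $m$ elements to $Z$. Therefore
\[N(Y_0\cup Z)+m^2\ge m^2\Big(1+\frac{J(J+1)}2\Big)\ge\frac{m^2(J+1)^2}{3}\ge\frac{m^4}{300d^2}.\]
Lemma \ref{lem:interpolate}, with $M=m^2$, completes the proof.
\end{proof}

\begin{cor}\label{cor:large}
Let $n\geq2$ and $Q\ge24n^{1/4}$. There is a set of $O(\sqrt n/Q+\log n)$ partitions of $n$ which contains a $t$-core for every $t$ with $Q\le t\le n$.
\end{cor}

\begin{proof}
For an integer $P\ge Q$, let $m=\lfloor P/4\rfloor$ and $d=\lfloor m^2/\sqrt{300n}\rfloor$. Then $m\ge5n^{1/4}$, so $d\ge1$ and $d\gg P^2/\sqrt n$. By Lemma \ref{lem:interval}, one partition of $n$ serves all $t$ with $P\le t\le P+d$. Hence, for $R\geq Q$, all $t$ with $R\le t\le2R$ are served by $O(\sqrt n/R+1)$ partitions. Sum this over $R=Q,2Q,4Q,\dots$ up to $n$.
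\end{proof}

Let $\mathcal T$ consist of $4$, $9$ and the primes $p\ge5$. A permutation $g$ satisfies $g^6\ne1$ exactly when one of its cycle lengths is divisible by a member of $\mathcal T$.

\begin{proof}[\textbf{Proof of Theorem \ref{th:upper}}]
We may assume that $n$ is large. Let $Q=n^{1/4}\sqrt{\log n}$. For each $t\in\mathcal T$ with $t<Q$, choose a $t$-core of size $n$, using Lemma \ref{lem:cores}$(iii)$. Add the partitions given by Corollary \ref{cor:large}. The total number of partitions is
\[O\Big(\pi(Q)+\frac{\sqrt n}{Q}+\log n\Big)=O\Big(\frac{n^{1/4}}{\sqrt{\log n}}\Big).\]
By Lemma \ref{lem:cores}$(ii)$, every $g$ with $g^6\ne1$ is a zero of one of the corresponding characters.

Suppose now that $n=k(k+1)/2=j^2$. This happens for infinitely many $n$, as it amounts to the Pell equation $(2k+1)^2-8j^2=1$. Then $(k,k-1,\dots,1)$ is a $2$-core of size $n$, and $(2j-1,2j-3,\dots,1)$ is a $3$-core of size $n$. With these two characters added, every $g\ne1$ is covered. The last assertion follows from this, Lemma \ref{lem:alt} and Theorem \ref{th:lower}.
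\end{proof}

For Theorem \ref{th:packing} we also need simultaneous cores for two numbers which need not be close together.

\begin{lem}\label{lem:pair}
There are constants $c>0$ and $s_0$ with the following property. If $s$ and $t$ are coprime, $s_0\le s<t\le2s$ and $s^2\le n\le cs^4$, then some partition of $n$ is both an $s$-core and a $t$-core.
\end{lem}

\begin{proof}
Let $m=\lfloor s/10\rfloor$ and $K=\lfloor m^2/(2s)\rfloor$. For large $s$ we have $4\le s/300\le K\le s/200\le m$. Let $Z$ be the set of positive integers of the form $kt-js$ with $1\le k\le K$ and $j\ge1$. No number of this form is zero, since $K<s$ and $s,t$ are coprime. So if $x\in Z$, then each of $x-s$ and $x-t$ is either negative or in $Z$. It follows that $Y\cup Z_i$ is a $\beta$-set of an $s$-core and of a $t$-core, for every $i$ and every $Y\subseteq[0,s)$.

The set $Z$ meets at most $K$ residue classes modulo $s$, so it has at most $m$ elements in $[0,s)$. Hence we can choose $m$ of the $2m$ pairs $\{2h,2h+1\}$ with $0\le h<2m$ that avoid $Z$. We can also choose $m$ of the $2m$ pairs $\{x,x+m\}$ with $x\in[4m,5m)\cup[6m,7m)$ that avoid $Z$. All these pairs are disjoint and lie in $[0,s)$. Let $Y_0$ consist of the smaller element of each chosen pair. Replacing some of its elements by their partners, we obtain sets $Y_1,\dots,Y_{m^2}$ with $N(Y_h)=N(Y_0)+h$.

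We have $N(Y_0)\le2ms\le s^2\le n$. Adjoining $x\in Z$ to a $\beta$-set increases $N$ by at most $x$, and $x<Kt\le2Ks\le m^2$. By Lemma \ref{lem:interpolate}, it remains to show that $N(Y_0\cup Z)\gg s^4$.

Consider the numbers $x=kt-js$ with $K/2\le k\le K$ and $1\le j\le K/4$. They are distinct, there are $\gg K^2$ of them, and each satisfies $x\ge Ks/4\ge s$. The number of elements of $Y_0\cup Z$ below such an $x$ is at most
\[2m+K\Big(\frac xs+1\Big)\le\frac x5+\frac x{100}<\frac x2.\]
So each such $x$ contributes at least $Ks/8$ hooks. Thus $N(Y_0\cup Z)\gg K^3s\gg s^4$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:packing}}]
The elements $g_p$ used in the proof of Theorem \ref{th:lower} show that $\alpha(n)\ge(4+o(1))n^{1/4}/\log n$.

Conversely, let $\mathcal F$ be a set as in the statement, with $n$ large. For each $g\in\mathcal F$, choose $t(g)\in\mathcal T$ dividing a cycle length of $g$. By Lemma \ref{lem:cores}$(ii)$, if $g,h\in\mathcal F$ are distinct, then no partition of $n$ is both a $t(g)$-core and a $t(h)$-core. In particular the numbers $t(g)$ are distinct, by Lemma \ref{lem:cores}$(iii)$.

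Let $c$ be as in Lemma \ref{lem:pair}. There are $O(n^{1/4}/\log n)$ members of $\mathcal T$ below $(n/c)^{1/4}$. By Corollary \ref{cor:large}, only $O(n^{1/4}/\log n)$ of the numbers $t(g)$ are at least $n^{1/4}\log n$. Each of the remaining ones is a prime $s$ with
\[(n/c)^{1/4}\le s<n^{1/4}\log n,\]
so that $s^2\le n\le cs^4$. By Lemma \ref{lem:pair}, no two of these are within a factor $2$ of each other. Hence there are $O(\log\log n)$ of them, and $|\mathcal F|=O(n^{1/4}/\log n)$.
\end{proof}

\section{Upper bounds for the other simple groups}\label{sec:simple}

The argument in this section follows standard lines. As in \cite{MT}, it rests on characters of defect zero. The use of pairs of tori of almost coprime orders goes back to Malle, Saxl and Weigel \cite{MSW}.

\begin{proof}[\textbf{Proof of Theorem \ref{th:simple}}]
We may discard any finite set of groups. So we may assume that $S=G/\Center(G)$, where $G$ is a finite group of Lie type of simply connected type, in characteristic $p$ and with field parameter $q$. We may also assume that the dual group $G^*$ satisfies $|G^*:[G^*,G^*]|=|\Center(G)|$. Recall that $|G^*|=|G|$.

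A character of $\ell$-defect zero vanishes on all elements of order divisible by the prime $\ell$ \cite[Theorem 8.17]{Isaacs}. It is therefore enough to find a bounded number of irreducible characters of $S$ which include one of $\ell$-defect zero for every prime $\ell$. For each single prime such a character exists \cite[Corollary 2]{GO}. So we may disregard $p$, together with a bounded number of other primes.

Let $s\in[G^*,G^*]$ be semisimple. Its Lusztig series contains an irreducible character $\chi_s$ of $G$ of degree $|G^*:\Cent_{G^*}(s)|_{p'}$ \cite[13.23, 13.24]{DM}, and $\chi_s$ is trivial on $\Center(G)$ \cite[Lemma 4.4]{NT}. As a character of $S$, it has $\ell$-defect zero for every prime $\ell\ne p$ such that
\begin{equation}\label{eq:defect}
|\Cent_{G^*}(s)|_\ell\le|\Center(G)|_\ell.
\end{equation}

Assume first that the underlying algebraic group has rank $r\le10$, and let $W$ be its Weyl group. We disregard the primes dividing $|W|$, and we may assume that $q$ is large. The maximal torus $T_w$ of $G^*$ corresponding to $w\in W$ has order $\det(q-\phi w)$, where $\phi$ is a fixed transformation of finite order of the reflection representation \cite[Proposition 3.3.5]{Carter}. The positive exterior powers of this representation have no non-zero $W$-fixed vectors. Hence
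\[\sum_{w\in W}|T_w|=|W|\,q^r.\]
So every prime $\ell$ not dividing $p|W|$ is prime to $|T_w|$ for some $w$.

The non-regular elements of $T_w$ lie in kernels of roots, so there are $O(q^{r-1})$ of them. The subgroup $T_w\cap[G^*,G^*]$ has bounded index in $T_w$, and therefore contains a regular element $s_w$. The index of $T_w$ in $\Cent_{G^*}(s_w)$ divides $|W|$. By \eqref{eq:defect}, the characters $\chi_{s_w}$ with $w\in W$ deal with all remaining primes.

Assume next that $r>10$, so that $S$ is classical. We use two elements $s_1,s_2\in G^*$ whose orders are primitive prime divisors, which exist by Zsigmondy's theorem. These orders will be prime to $|\Center(G)|$, so $s_1,s_2\in[G^*,G^*]$.

If $S=\mathrm{PSL}_k(\varepsilon q)$ with $\varepsilon=\pm1$, take primes modulo which $\varepsilon q$ has order $k$ and $k-1$, respectively. The centralizers of $s_1$ and $s_2$ have orders $(q^k-\varepsilon^k)/(q-\varepsilon)$ and $q^{k-1}-\varepsilon^{k-1}$. Their greatest common divisor is $\gcd(k,q-\varepsilon)=|\Center(G)|$. So each prime $\ell\neq p$ satisfies \eqref{eq:defect} for $s_1$ or $s_2$.

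For the other types, we disregard the prime $2$ and take primes modulo which $q$ has the orders $m_1$ and $m_2$ listed below. The action of $s_i$ on the natural module shows that $|\Cent_{G^*}(s_i)|$ equals $c_i$, up to powers of $2$ and $p$.
\[\begin{array}{l|cc|cc}
\text{type}&m_1&c_1&m_2&c_2\\ \hline
B_r,C_r,\ r\text{ odd}&2r&q^r+1&r&q^r-1\\
B_r,C_r,\ r\text{ even}&2r&q^r+1&2r-2&(q^{r-1}+1)(q^2-1)\\
D_r,\ r\text{ odd}&2r-2&(q^{r-1}+1)(q+1)&r&q^r-1\\
D_r,\ r\text{ even}&2r-2&(q^{r-1}+1)(q+1)&r-1&(q^{r-1}-1)(q-1)\\
{}^2D_r&2r&q^r+1&2r-2&(q^{r-1}+1)(q-1)
\end{array}\]
In each row, no odd prime divides both $c_1$ and $c_2$. So $\chi_{s_1}$ and $\chi_{s_2}$ deal with all remaining primes, and the theorem follows.
\end{proof}

\end{document}
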